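# Weakly bent leaky wires: the exact range of the fourth-power law and the expansion to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exner and Kondej proved that a piecewise $C^2$ leaky wire, straight outside a compact set and bent by a small amount $\beta$, has one eigenvalue, at distance $a^2\beta^4+o(\beta^4)$ from the continuum. We treat every bending profile of bounded mean oscillation. In this class the fourth-power law holds if and only if the curvature lies in $H^{-1}(\mathbb R)$, and the eigenvalue is unique if and only if a Hardy-type condition holds. Slowly decaying profiles produce every exponent between 2 and 4. For exponentially localized profiles the gap is a convergent power series in $\beta^2$. We compute its next coefficient, in closed form for the broken line. The main tool is a two-sided comparison of all min–max levels with those of an explicit one-dimensional Schrödinger operator, valid at fixed coupling for every chord-arc curve.

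## 1. Setting and known results

Let $\gamma:\mathbb R\to\mathbb C$ be the arc-length parametrization of a curve $\Gamma$, and write
$$\sigma=|s-t|,\qquad \rho=\rho(s,t)=|\gamma(s)-\gamma(t)|.$$
The curve is *$c$-chord-arc*, $0<c\le1$, if $\rho\ge c\sigma$ for all $s,t$. Its arc-length measure then gives mass at most $2r/c$ to any disc of radius $r$. By [BEKS], the form
$$\|\nabla u\|^2-\alpha\int_{\mathbb R}|u(\gamma(s))|^2ds,\qquad u\in H^1(\mathbb R^2),\quad \alpha>0,$$
is closed and semibounded. Let $H_\Gamma$ be the associated operator.

**We set $\alpha=2$.** The general case follows by dilating $\Gamma$ by $\alpha/2$ and multiplying energies by $\alpha^2/4$. The straight line then has spectrum $[-1,\infty)$.

Let $\lambda_j(\cdot)$ denote the $j$-th min–max value. For potentials $V\ge0$ on $\mathbb R$, put
$$g_j(\Gamma)=-1-\lambda_j(H_\Gamma),\qquad e_j(V)=-\lambda_j(p^2-V),\qquad p=-i\,d/ds .$$
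We also use $p$ for the Fourier variable, and set $\omega=\sqrt{1+p^2}$. The Macdonald functions are denoted $K_n$.

For a real function $\phi$, let $\Gamma_\beta$ be the curve with tangent $\gamma'=e^{i\beta\phi}$. Let $k=\phi'$ be the distributional curvature. Write $\phi_I$ and $\operatorname{Var}_I\phi$ for the mean and variance of $\phi$ on an interval $I$, and $[s,t]$ for the interval with endpoints $s,t$ in either order. Define
$$v(s,t)=\operatorname{Var}_{[s,t]}\phi,\qquad U(s)=\frac1\pi\int_{\mathbb R}\sigma K_1(\sigma)\,v(s,t)\,dt,\qquad a=\frac12\int_{\mathbb R}U .$$

The best weak-bending result I know of is the following, which settled a conjecture from [E].

> **Exner–Kondej [EK].** Suppose that $\phi$ is nonconstant, piecewise $C^1$ with finitely many jumps, and constant near $+\infty$ and near $-\infty$, and that $\Gamma_1$ is chord-arc. For small $\beta\ne0$ there is exactly one eigenvalue below $-1$, and $g_1(\Gamma_\beta)=a^2\beta^4+o(\beta^4)$.

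There are several related results.

- Exner and Ichinose [EI] proved that bound states exist for non-straight, piecewise $C^1$ chord-arc curves that straighten at a power rate. Slow curvature decay and sparse deformations are listed as open cases in [E].
- Lobanov, Lotoreichik and Popov [LLP] proved the bound $g_1\le c^{-2}-1$.
- A one-dimensional effective operator, $p^2-k^2/4$, is known for smooth curves in the strong-coupling limit [EY, E].
- Later work treats weakly deformed planes [EKL] and local perturbations of periodic curves [E26].

## 2. New results

Put $\|\phi\|_*^2=\sup_I\operatorname{Var}_I\phi$, so that $\phi\in\mathrm{BMO}$ means $\|\phi\|_*<\infty$. On $\Gamma_\beta$,
$$\frac{\rho^2}{\sigma^2}=\frac1{\sigma^2}\iint_{[s,t]^2}\cos\beta\big(\phi(x)-\phi(y)\big)\,dx\,dy\ \ge\ 1-\beta^2v(s,t).\tag{1}$$
By (1) and Fatou's lemma, BMO is exactly the class of profiles for which $\Gamma_\beta$ has chord-arc constant $1-O(\beta^2)$. It contains all bounded measurable profiles, and also allows spirals. For $n\in\mathbb Z$ let $v_n=\operatorname{Var}_{[n,n+2]}\phi$.

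Below, $\varepsilon_0>0$ is a small absolute constant.

**Theorem A.** *Let $\phi\in\mathrm{BMO}$ be nonconstant, let $\varepsilon=\|\phi\|_*$, and let $0<|\beta|\le\varepsilon_0/\varepsilon$.*

**(a) Range of the fourth-power law.** *We have*
$$\lim_{\beta\to0}\beta^{-4}g_1(\Gamma_\beta)=a^2\in(0,\infty].$$
*The limit is finite if and only if $k\in H^{-1}(\mathbb R)$. In that case*
$$a=\tfrac12\big\|(1+\omega)^{-1}k\big\|_{L^2}^2,\tag{2}$$
*and $\sum_{j\ge2}g_j(\Gamma_\beta)^{1/2}=o(\beta^2)$. In particular, $\lambda_1$ is a simple isolated eigenvalue for small $\beta$. With an absolute constant $C$,*
$$-C\beta^2\Big(\varepsilon^2+\int|s|U\,ds\Big)\le\frac{g_1(\Gamma_\beta)}{a^2\beta^4}-1\le C\beta^2\varepsilon^2.\tag{3}$$

**(b) Uniqueness.** *Let $B=\sup_{R>0}R\int_{|s|>R}U$. If $B<\infty$, then for small $\beta$ the spectrum below $-1$ is one simple eigenvalue. If $B=\infty$, the spectral subspace below $-1$ is infinite-dimensional for every $\beta$ in the stated range. The condition $B<\infty$ is equivalent to $\sum_{|n|>N}v_n=O(1/N)$.*

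**(c) Other exponents.** *Let $0<\nu<1$ and $b>0$. Suppose that $U(s)=O(|s|^{-\nu})$ and that $R^{\nu-1}\int_0^RU(\pm s)\,ds\to b/(1-\nu)$ as $R\to\infty$. Then for every $j$,*
$$\lim_{\beta\to0}|\beta|^{-4/(2-\nu)}g_j(\Gamma_\beta)=e_j(b|s|^{-\nu})>0 .$$
*The hypotheses hold, for some $b>0$, when $\phi(s)=(1+s^2)^{-\nu/4}\cos s$.*

**(d) All orders.** *Suppose that $v_n$ decays exponentially as $|n|\to\infty$; this includes every profile in [EK]. There is a function $\delta(z)=az+a_2z^2+\cdots$, holomorphic near $0$, such that for small $\beta$*
$$g_1(\Gamma_\beta)=\delta(\beta^2)^2=a^2\beta^4+2aa_2\beta^6+\cdots .$$
*With $w(s,t)=\sigma^{-2}\iint_{[s,t]^2}(\phi(x)-\phi(y))^4dx\,dy$,*
$$\begin{aligned}a_2={}&\frac1\pi\iint\Big(\frac{\sigma^2K_2(\sigma)\,v^2}{8}-\frac{\sigma K_1(\sigma)\,w}{48}\Big)ds\,dt\\&+\frac14\Big[\big(U,(1+(1+\omega)^{-1})U\big)-\iint\sigma\,U(s)U(t)\,ds\,dt\Big].\end{aligned}\tag{4}$$

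**(e) The broken line.** *For two half-lines meeting at exterior angle $\beta$, and any coupling $\alpha>0$, the eigenvalue is*
$$-\frac{\alpha^2}4-\frac{\alpha^2\beta^4}{36\pi^2}\Big[1-\Big(\frac{37}{140}-\frac2{\pi^2}\Big)\beta^2+O(\beta^4)\Big].$$

Theorem A rests on two non-asymptotic results. Neither assumes smoothness or decay.

**Theorem B.** *There is an absolute constant $C$ such that, if $\gamma'=e^{i\phi}$ and $\varepsilon=\|\phi\|_*\le\varepsilon_0$, then for all $j$*
$$e_j\big((1-C\varepsilon^2)U\big)\le g_j(\Gamma)\le e_j\big((1+C\varepsilon^2)U\big).$$

**Theorem C.** *Let $\Gamma$ be any $c$-chord-arc curve, and put*
$$W(s)=\frac2\pi\int_{\mathbb R}\big[K_0(\rho)-K_0(\sigma)\big]dt\ \ge0 .$$
*There is a constant $M$, depending only on $c$, such that for all $j$*
$$e_j(c^3W)\le g_j(\Gamma)\le e_j(MW).$$
*For $c>3/5$ one can take $M=2c/(5c-3)$.*

The errors in these two theorems affect only the coupling constant. They therefore remain informative for levels arbitrarily close to the threshold. Theorem C also removes the regularity and rate assumptions from the existence theorem of [EI].

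**Corollary D.** *Let $\Gamma$ be $c$-chord-arc and not a straight line. Then $\inf\operatorname{spec}H_\Gamma<-1$, and*
$$\frac{c^3}4\int W\le\sum_jg_j(\Gamma)^{1/2}\le\frac M2\int W .$$
*Moreover, $\inf\operatorname{spec}_{\rm ess}H_\Gamma=-1$ if and only if $\rho(s,s+1)\to1$ as $|s|\to\infty$. In that case there is an isolated eigenvalue below $-1$.*

Besides [BEKS] and textbook facts, we use two published results. The first is the John–Nirenberg inequality [JN], in the form
$$|I|^{-1}\int_I|\phi-\phi_I|^n\le(Cn\|\phi\|_*)^n .$$
The second is the pair of inequalities, for $V\ge0$,
$$\tfrac14\int V\le\sum_je_j(V)^{1/2}\le\tfrac12\int V.\tag{5}$$
See [Sch] for the lower bound and [HLT] for the upper bound.

## 3. Proof of Theorem C and Corollary D

Let $n_-(T)$ be the supremum of the dimensions of subspaces on which the quadratic form $T[\cdot]$ is negative definite. We use that $xK_1(x)$ decreases from $1$ to $0$ on $(0,\infty)$, and that
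$$\int_{\mathbb R}K_0(|h|)\,dh=\int_{\mathbb R}h^2K_0(|h|)\,dh=\pi .$$

**Birman–Schwinger reduction.** For $\kappa>0$, give $H^1(\mathbb R^2)$ the norm $(\|\nabla u\|^2+\kappa^2\|u\|^2)^{1/2}$, and let $\tau u=u\circ\gamma$. The form of $H_\Gamma+\kappa^2$ is represented by $1-2\tau^*\tau$. The operator $Q_\kappa=2\tau\tau^*$ on $L^2(\mathbb R)$ has kernel $K_0(\kappa\rho)/\pi$; see [BEKS].

The operators $\tau^*\tau$ and $\tau\tau^*$ are unitarily equivalent off their kernels. Hence $T_\kappa=1-Q_\kappa$ satisfies
$$n_-(H_\Gamma+\kappa^2)=n_-(T_\kappa),\qquad\dim\ker(H_\Gamma+\kappa^2)=\dim\ker T_\kappa.\tag{6}$$
In particular, $\lambda_j(H_\Gamma)<-\kappa^2$ if and only if $n_-(T_\kappa)\ge j$.

**The lower bound on $g_j$.** Put $m_\kappa(s)=\pi^{-1}\int K_0(\kappa\rho)\,dt$. Then $1/\kappa\le m_\kappa\le1/(c\kappa)$ and $m_1=1+W/2$. The standard identity for symmetric kernels gives
$$T_\kappa[f]=\int(1-m_\kappa)|f|^2+\frac1{2\pi}\iint K_0(\kappa\rho)\,|f(s)-f(t)|^2ds\,dt .$$
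Use $\rho\ge c\sigma$ and $\|f(\cdot+h)-f\|\le|h|\,\|f'\|$. For $f\in H^1(\mathbb R)$ we obtain
$$T_\kappa[f]\le\int(1-m_\kappa)|f|^2+\frac{\|f'\|^2}{2c^3\kappa^3}.\tag{7}$$
For $\kappa<1$ this gives $n_-(T_\kappa)=\infty$. Thus $g_j\ge0$ for all $j$.

From now on let $\kappa^2=1+\delta^2$ with $\delta>0$. The function $K_0(r)-K_0(\kappa r)=\int_1^\kappa rK_1(xr)\,dx$ decreases in $r$. Replacing $\rho$ by $c\sigma$ therefore gives
$$m_1-m_\kappa\le c^{-1}(1-\kappa^{-1})\le\delta^2/(2c).$$
By (7), $2c^3T_\kappa\le p^2+\delta^2-c^3W$. So $e_j(c^3W)>\delta^2$ implies $g_j>\delta^2$, which proves the lower bound.

**The upper bound for $c>3/5$.** Put $\xi=p^2+\delta^2$ and $V=W/2$, so that $\|V\|_\infty\le c^{-1}-1$. It suffices to prove
$$n_-(T_\kappa)\le n_-(\xi-MW).\tag{8}$$
As in [EI], write $T_\kappa=A-D$, where
$$A=1-(1+\xi)^{-1/2},\qquad D(s,t)=\frac{K_0(\kappa\rho)-K_0(\kappa\sigma)}\pi=\frac1\pi\int_\rho^\sigma\kappa K_1(\kappa r)\,dr .$$
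The kernel $D$ is nonnegative and decreases in $\kappa$. Hence $\int D(s,t)\,dt\le V(s)$, and Cauchy–Schwarz gives
$$|(f,Dg)|\le V[f]^{1/2}V[g]^{1/2},\qquad\text{where } V[f]=\int V|f|^2.\tag{9}$$
Also
$$A^{-1}=\frac2\xi+1+\frac1{1+\sqrt{1+\xi}}\le\frac2\xi+\frac32.\tag{10}$$
Let $M^{-1}=1-\frac32(c^{-1}-1)=(5c-3)/(2c)$. Applying the Birman–Schwinger principle twice,
$$\begin{aligned}n_-(T_\kappa)\le n_-(A-V)&=n_-(1-V^{1/2}A^{-1}V^{1/2})\\&\le n_-(M^{-1}-W^{1/2}\xi^{-1}W^{1/2})=n_-(\xi-MW).\end{aligned}$$

**The upper bound for arbitrary $c$.** If $\kappa\ge1/c$, then $\|Q_\kappa\|\le1$ by the Schur test, and (8) is trivial. Assume $\kappa<1/c$.

We have $0\le D(s,t)\le L:=\pi^{-1}\log(1/c)$, and $|\partial_sD(s,t)|\le K_1(c\sigma)$ almost everywhere. Let $D_\eta$ have kernel $D(s,t)\min(1,\sigma/\eta)$. This kernel is Lipschitz in $s$, with
$$|\partial_sD_\eta|\le\eta^{-1}\big(\sigma K_1(c\sigma)+L\,\mathbf 1_{\sigma<\eta}\big).$$
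The Schur test gives $\|D-D_\eta\|\le2\eta L$ and $\|pD_\eta\|\le C(c,\eta)$.

Let $P$ be the projection onto frequencies $|p|\le\Lambda$. Choose $\eta$ small and then $\Lambda\ge2$ large, both depending only on $c$, so that $\|(1-P)D\|\le\frac14$. With $f_0=Pf$ and $f_1=f-f_0$, (9) gives
$$\begin{aligned}D[f]&\le V[f_0]+2\|V\|_\infty^{1/2}V[f_0]^{1/2}\|f_1\|+\tfrac14\|f_1\|^2\\&\le(1+4\|V\|_\infty)V[f_0]+\tfrac12\|f_1\|^2 .\end{aligned}$$
For $|p|>\Lambda$ we have $A\ge\frac12$. For $|p|\le\Lambda$, (10) gives $A\ge\xi/C_1$ with $C_1=2+\frac32(\Lambda^2+c^{-2})$. Therefore
$$T_\kappa[f]\ge C_1^{-1}(\xi-MW)[f_0],\qquad M=2C_1/c .$$
Thus $P$ maps every negative subspace of $T_\kappa$ injectively onto a negative subspace of $\xi-MW$. This proves (8) and Theorem C. ∎

**Proof of Corollary D.** If $\Gamma$ is not a line, then $\rho<\sigma$ on a nonempty open set, so $\int W>0$. The first two assertions follow from Theorem C and (5). For the last assertion, recall that $\inf\operatorname{spec}_{\rm ess}H_\Gamma=-1-\lim_jg_j$.

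Suppose that $\rho(s,s+1)\to1$. Note that $1-\rho^2/\sigma^2=\operatorname{Var}_{[s,t]}\gamma'$. Comparing means on overlapping unit intervals shows that $\operatorname{Var}_{[s,s+h]}\gamma'\to0$ as $|s|\to\infty$, for each fixed $h\neq0$. By dominated convergence $W(s)\to0$. Hence $e_j(MW)\to0$, and so $g_j\to0$.

Conversely, suppose that $\rho(s_n,s_n+1)\le1-\eta$ with $\eta>0$ and $|s_n|\to\infty$. By the triangle inequality, $\sigma-\rho$ increases under inclusion of intervals. Integrating over $t\in[s_n+1,s_n+2]$ gives $W\ge2\eta K_1(3)/\pi$ on $[s_n-1,s_n]$.

A one-dimensional square well has a compactly supported trial function of negative energy. Its disjoint translates show that $\inf_je_j(c^3W)>0$. Hence $\lim_j g_j>0$. ∎

## 4. Proof of Theorem B

In this section $\varepsilon=\|\phi\|_*$, and all constants $C$ are absolute.

### Expansion of the kernel

We need a standard refinement of the John–Nirenberg inequality:
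$$|I|^{-1}\int_I|\phi-\phi_I|^n\le(Cn)^n\varepsilon^{n-2}\operatorname{Var}_I\phi\qquad(n\ge2).\tag{11}$$
To prove it, normalize $\varepsilon=1$ and $\phi_I=0$. Take the maximal dyadic subintervals $J\subset I$ on which the mean of $\phi^2$ exceeds $1$. Then $|\phi_J|\le\sqrt2$ and $\sum|J|\le\int_I\phi^2$. On each $J$, John–Nirenberg gives $\int_J|\phi|^n\le(\sqrt2+Cn)^n|J|$. Outside these intervals $|\phi|\le1$ almost everywhere, so $|\phi|^n\le\phi^2$ there. Summing proves (11).

For complex $z$ near $0$, define
$$q_z(s,t)=\sigma^{-2}\iint_{[s,t]^2}\cos\big(\sqrt z\,(\phi(x)-\phi(y))\big)dx\,dy=1-zv+\frac{z^2w}{24}-\cdots.$$
By (1), $q_{\beta^2}=\rho^2/\sigma^2$ on $\Gamma_\beta$. By (11), the term of degree $n\ge1$ is bounded by $C^n|z|^n\varepsilon^{2n-2}v$. So, for $\varepsilon_0$ small and $|z|\varepsilon^2\le\varepsilon_0^2$, the series converges and
$$|q_z-1|\le2|z|v\le\tfrac18,\qquad|q_z-1+zv|\le C|z|^2\varepsilon^2v.\tag{12}$$

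Put $F_\sigma(q)=K_0(\sigma\sqrt q)$. On $|q-1|\le\frac12$ we have $\operatorname{Re}\sqrt q\ge2^{-1/2}$. Since $|K_1(\zeta)|\le K_1(\operatorname{Re}\zeta)$, it follows that $|F_\sigma'|\le Ce^{-\sigma/2}$ there. By Cauchy's estimate,
$$|F_\sigma'(q)|+|F_\sigma''(q)|\le Ce^{-\sigma/2}\qquad(|q-1|\le\tfrac14).\tag{13}$$
Moreover, $F_\sigma'(1)=-\sigma K_1(\sigma)/2$ and $F_\sigma''(1)=\sigma^2K_2(\sigma)/4$.

Define $\widetilde U(s)=\int e^{-\sigma/2}v(s,t)\,dt$. Then $U\le C\widetilde U\le C'\varepsilon^2$. If $\varepsilon\le\varepsilon_0$, Taylor's formula with (12) and (13) at $z=1$ gives, for the curve $\Gamma_1$,
$$|W-U|\le C\varepsilon^2\,\widetilde U.\tag{14}$$

### Absorbing the error

The function $\widetilde U$ need not be bounded pointwise by a multiple of $U$. The following lemma is a substitute.

**Lemma.** *Let $\phi\in\mathrm{BMO}$ and $I_n=[n-1,n]$. Then*
$$v_n\le C\inf_{I_n}U,\qquad\int_{I_n}\widetilde U\le C\sum_me^{-|n-m|/4}v_m.\tag{15}$$
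*For $f\in H^1(\mathbb R)$,*
$$\int\widetilde U|f|^2\le C\int U|f|^2+C\varepsilon^2\|f'\|^2.\tag{16}$$

*Proof.* If $s\in I_n$ and $t\in[n+2,n+3]$, then $2\le\sigma\le4$ and $v(s,t)\ge v_n/2$. This gives the first inequality in (15).

Let $N\ge1$ be an integer, $0<|h|\le N$, and $J=[n-1-N,n+N]$. Then
$$\int_{I_n}v(s,s+h)\,ds\le\int_J|\phi-\phi_J|^2\le CN^2\sum_{|m-n|\le N+1}v_m .$$
The first step follows from $v(s,s+h)\le|h|^{-1}\int_{[s,s+h]}|\phi-\phi_J|^2$ and Fubini. The second follows from Cauchy–Schwarz, because the means of $\phi$ on $[m,m+1]$ and $[m+1,m+2]$ differ by at most $2v_m^{1/2}$. Take $N=\lceil|h|\rceil$, multiply by $e^{-|h|/2}$ and integrate in $h$. This gives the second inequality in (15).

Let $I_{nm}$ be the convex hull of $I_n\cup I_m$. Then
$$\sup_{I_n}|f|^2\le2\int_{I_m}|f|^2+2(|n-m|+1)\int_{I_{nm}}|f'|^2 .$$
Multiply by $e^{-|n-m|/4}v_m$ and sum over $n,m$. Use $v_m\le C\inf_{I_m}U$ in the first term and $v_m\le\varepsilon^2$ in the second. With (15), this gives (16). ∎

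By (1) we may take $c=\sqrt{1-\varepsilon^2}$ in Theorem C. Then $c^3$ and $M$ are both $1+O(\varepsilon^2)$. From (14) and (16), in the sense of forms,
$$p^2-MW\ge(1-C\varepsilon^4)\big[p^2-(1+C'\varepsilon^2)U\big],$$
$$p^2-c^3W\le(1+C\varepsilon^4)\big[p^2-(1-C'\varepsilon^2)U\big].$$
All min–max values involved are nonpositive. Therefore $e_j(MW)\le e_j((1+C'\varepsilon^2)U)$ and $e_j(c^3W)\ge e_j((1-C'\varepsilon^2)U)$. We fix $\varepsilon_0$ so small that also $C'\varepsilon_0^2\le\frac12$. Theorem B now follows from Theorem C. ∎

## 5. Proof of Theorem A (a)–(c)

Theorem B, applied to $\beta\phi$, gives
$$e_j(\mu_-U)\le g_j(\Gamma_\beta)\le e_j(\mu_+U),\qquad\mu_\pm=\beta^2(1\pm C\beta^2\varepsilon^2)>0.\tag{17}$$
Since $\phi$ is nonconstant, $a>0$.

**(a)** Suppose first that $a<\infty$. By (5), $e_1(\mu U)\le\mu^2a^2$. For any $b>0$, the trial function $e^{-\mu b|s|}$ gives
$$\mu^{-2}e_1(\mu U)\ge b\int Ue^{-2\mu b|s|}ds-b^2.\tag{18}$$
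With $b=a$, the right side tends to $a^2$ as $\mu\to0$. It is also at least $a^2(1-2\mu\int|s|U)$. Together with (17), this proves the limit and (3). By (5) and (17),
$$\sum_{j\ge2}g_j^{1/2}\le\mu_+a-g_1^{1/2}=o(\beta^2).$$
If $a=\infty$, take $b=1$ in (18). The right side tends to infinity by monotone convergence.

It remains to identify when $a$ is finite. Suppose that $a<\infty$. Then $\sum v_n<\infty$ by (15). Choose $\zeta\in C_c^\infty(0,2)$ whose integer translates $\zeta_n$ sum to $1$. For $\psi\in C_c^\infty(\mathbb R)$,
$$|\langle k,\psi\rangle|=\Big|\sum_n\int(\phi-\phi_{[n,n+2]})(\zeta_n\psi)'\Big|\le C\Big(\sum_nv_n\Big)^{1/2}\|\psi\|_{H^1}.$$
Hence $k\in H^{-1}$.

Conversely, suppose that $k\in H^{-1}$, with unitary Fourier transform $\hat k$. We have $\phi(\cdot+r)-\phi=k*\mathbf 1_{[-r,0]}$. For $h>0$, Fubini and Plancherel give
$$\begin{aligned}\int v(s,s+h)\,ds&=\frac1{h^2}\int_0^h(h-r)\|\phi(\cdot+r)-\phi\|^2dr\\&=\int\frac{|\hat k(p)|^2}{p^2}\Big(1-\frac{2(1-\cos ph)}{p^2h^2}\Big)dp .\end{aligned}$$
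Basset's integral gives $\int_0^\infty hK_1(h)\cos(ph)\,dh=\frac\pi2\omega^{-3}$. Integrating twice in $p$,
$$\int_0^\infty K_1(h)\frac{1-\cos ph}h\,dh=\frac\pi2(\omega-1).$$
Consequently
$$a=\frac1\pi\int_0^\infty hK_1(h)\int v(s,s+h)\,ds\,dh=\int\frac{|\hat k|^2}{p^2}\Big(\frac12-\frac{\omega-1}{p^2}\Big)dp=\frac12\int\frac{|\hat k|^2}{(1+\omega)^2}\,dp .$$
This is finite and proves (2).

**(b)** Let $B<\infty$, and let $f\in H^1(\mathbb R)$ satisfy $f(0)=0$. Integration by parts on each half-line and Hardy's inequality give the classical bound
$$\int U|f|^2\le2B\int\frac{|f||f'|}{|s|}\le4B\|f'\|^2 .$$
The condition $f(0)=0$ has codimension one, so $e_2(\mu U)=0$ when $4B\mu\le1$. Also $e_1(\mu U)>0$ for all $\mu>0$, by (5). Thus $g_1>0=g_2$ for small $\beta$, which is the assertion.

Let $B=\infty$ and $\mu>0$. Since $U$ is bounded, after a reflection if necessary there are arbitrarily large $R$, and $R'>R$, with $\mu\int_R^{R'}U>3/R$. Take the trapezoidal function supported on $[R/2,R'+R]$ and equal to $1$ on $[R,R']$. Its kinetic energy is $3/R$, so its total energy is negative. Infinitely many such functions can be chosen with disjoint supports. Hence $e_j(\mu U)>0$ for all $j$, and (17) gives $g_j>0$ for all $j$.

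The reformulation in terms of $v_n$ follows from (15) and $U\le C\widetilde U$.

**(c)** Put $L=\mu^{-1/(2-\nu)}$ and $U_L(x)=L^\nu U(Lx)$. By scaling, $e_j(\mu U)=L^{-2}e_j(U_L)$.

The hypotheses give $U_L(x)\le C|x|^{-\nu}$. They also show that $P_L(x)=\int_0^x(U_L(y)-b|y|^{-\nu})\,dy$ tends to $0$ as $L\to\infty$. The convergence is locally uniform, by equicontinuity. Integrating by parts on $[-R,R]$,
$$\Big|\int(U_L-b|x|^{-\nu})|f|^2\Big|\le C\Big(\sup_{[-R,R]}|P_L|+R^{-\nu}\Big)\|f\|_{H^1}^2 .$$
So $U_L\to b|x|^{-\nu}$ in the norm of forms on $H^1$. The limit is infinitesimally form-bounded with respect to $p^2$. Hence $e_j(U_L)\to e_j(b|x|^{-\nu})$. This number is positive by the trial functions used in (b). Now apply (17).

For $\phi(s)=(1+s^2)^{-\nu/4}\cos s$ we have $(1+s^2)^{\nu/2}v(s,s+h)\le C(1+|h|)^\nu$. For each fixed $h$,
$$(1+s^2)^{\nu/2}v(s,s+h)-\operatorname{Var}_{[s,s+h]}\cos\to0\qquad(|s|\to\infty).$$
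By dominated convergence, $(1+s^2)^{\nu/2}U(s)$ differs by $o(1)$ from a positive bounded periodic function. The hypotheses hold with $b$ equal to the mean of that function. ∎

## 6. Proof of Theorem A (d)

We use the rank-one splitting of Simon [S], as in [EK]. The estimates (12) and (13) allow us to carry it out for complex parameters. Constants may now depend on $\phi$, and $(f,g)=\int fg$ is bilinear.

By (15), there is $\eta\in(0,\frac14)$ with $\int e^{4\eta|s|}\widetilde U<\infty$. Put $\chi(s)=e^{-\eta|s|}$. For small complex $z,\delta$, let $\kappa^2=1+\delta^2$ and
$$D_{z,\delta}(s,t)=\pi^{-1}\big[F_\sigma(\kappa^2q_z)-F_\sigma(\kappa^2)\big],\qquad E_{z,\delta}=\chi^{-1}D_{z,\delta}\,\chi^{-1}.$$
For $z=\beta^2$ and $\delta>0$, $D_{z,\delta}$ is the operator $D$ of Section 3 for $\Gamma_\beta$.

By (12) and (13), $|D_{z,\delta}(s,t)|\le C|z|\,v\,e^{-\sigma/2}$. Since $v$ is bounded and $|t|\le|s|+\sigma$,
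$$|E_{z,\delta}(s,t)|^2\le C|z|^2e^{4\eta|s|}e^{-\sigma/2}v(s,t).$$
The right side is integrable. Thus $E_{z,\delta}$ is a holomorphic Hilbert–Schmidt family. It vanishes at $z=0$ and is even in $\delta$.

Let $r_\delta(p)=1+(1+\sqrt{1+p^2+\delta^2})^{-1}$. For $\delta>0$, (10) gives
$$\chi A^{-1}\chi=\delta^{-1}(\chi,\cdot)\chi+N_\delta .$$
Here $N_\delta$ is the sum of $\chi r_\delta(p)\chi$ and the operator with kernel
$$\chi(s)\frac{e^{-\delta\sigma}-1}\delta\chi(t).$$
The fraction is bounded by $\sigma e^{|\delta|\sigma}$. So $N_\delta$ extends to a holomorphic family of bounded operators on $|\delta|<\eta/2$. Hence
$$\Phi(z,\delta)=\big(\chi,\,E_{z,\delta}(1-N_\delta E_{z,\delta})^{-1}\chi\big)$$
is holomorphic near $(0,0)$. It is real for real arguments, and $\Phi(0,\delta)=0$.

By the implicit function theorem, $\delta=\Phi(z,\delta)$ has a unique holomorphic solution $\delta(z)$ with $\delta(0)=0$. It is real for real $z$.

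Along this solution, $E_{z,\delta}-E_{z,0}=O(z^3)$ and $N_\delta-N_0=O(z)$. Also $E_{z,0}\chi=\frac z2\chi^{-1}U+O(z^2)$ in $L^2$. Therefore
$$\delta(z)=\iint D_{z,0}(s,t)\,ds\,dt+\frac{z^2}4\big(\chi^{-1}U,\,N_0\chi^{-1}U\big)+O(z^3).$$
Insert $q_z=1-zv+z^2w/24-\cdots$ and the values of $F_\sigma'(1)$ and $F_\sigma''(1)$. This gives $\delta(z)=az+a_2z^2+O(z^3)$, with $a_2$ as in (4).

Now let $z=\beta^2>0$ be small, so that $\delta=\delta(z)>0$. Drop the subscripts and put $u=(1-NE)^{-1}\chi\ne0$. Since $(\chi,Eu)=\delta$,
$$\chi A^{-1}\chi Eu=\chi+NEu=u .$$
Thus $f=A^{-1}\chi Eu\in L^2$ satisfies $\chi f=u$ and $Af=Df$. By (6), $-1-\delta^2$ is an eigenvalue of $H_{\Gamma_\beta}$. By part (b), it is the only point of the spectrum below $-1$. ∎

## 7. Proof of Theorem A (e)

The broken line is invariant under dilations, so it suffices to take $\alpha=2$. Here $\phi=\mathbf 1_{(0,\infty)}$. The functions $v$ and $w$ vanish unless $st<0$. In that case $v=x(1-x)$ and $w=2x(1-x)$, where $x=|s|/\sigma$. On each of the two quadrants, $ds\,dt=\sigma\,d\sigma\,dx$.

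We have $\int_0^\infty\sigma^2K_1=2$ and $\int_0^\infty\sigma^3K_2=8$. Hence $a=1/(3\pi)$, and the first line of (4) equals
$$\frac2\pi\Big(\frac1{30}-\frac1{72}\Big)=\frac7{180\pi}.\tag{19}$$

For the second line put $u=U/2$. Use $K_1(\sigma)/\sigma=\int_1^\infty e^{-\sigma y}\sqrt{y^2-1}\,dy$ and then integrate by parts:
$$u(s)=\frac1{2\pi}\int_1^\infty|s|e^{-y|s|}\frac{\sqrt{y^2-1}}{y^2}dy=\frac1{2\pi}\int_1^\infty e^{-y|s|}\frac{2-y^2}{y^3\sqrt{y^2-1}}dy .$$
Write $\tilde u(p)=\int u(s)e^{-ips}ds$ and $p=S=\sinh\theta$. Since
$$\int_1^\infty\frac{dy}{(y^2+p^2)\sqrt{y^2-1}}=\frac\theta{S\cosh\theta},$$
partial fractions give
$$\pi\tilde u(p)=\int_1^\infty\frac{(2-y^2)\,dy}{y^2(y^2+p^2)\sqrt{y^2-1}}=\frac{G(\theta)}{\cosh\theta},\qquad G=\frac{2\cosh\theta}{S^2}-\frac{(2+S^2)\theta}{S^3}.$$

Use $|h|=\pi^{-1}\int_{\mathbb R}(1-\cos ph)p^{-2}dp$. The second line of (4) becomes
$$\frac1{2\pi}\int_{\mathbb R}\Big[r_0\tilde u^2+\frac{2(\tilde u^2-\tilde u(0)^2)}{p^2}\Big]dp .$$
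The integrand is analytic at $0$. From now on, all integrals are along the real line with a small indentation above $0$. On this path $\int p^{-2}dp=0$. Since $r_0+2/p^2=\omega/(\omega-1)$, the expression equals
$$\frac1{2\pi^3}\int\frac{G^2}{\cosh\theta-1}\,d\theta=\frac1{2\pi^3}\int\frac{G^2(1+\cosh\theta)}{S^2}\,d\theta.\tag{20}$$

Define $X_n=\int S^{-n}d\theta$, $Y_n=\int\theta S^{-n}d\theta$ and $Z_n=\int\theta^2S^{-n}d\theta$. The starting values are $X_2=-2$, $Y_1=\pi^2/2$ and $Z_2=\pi^2/3$. The identity $(S^{-n})''=n^2S^{-n}+n(n+1)S^{-n-2}$ gives
$$X_{n+2}=-\frac{nX_n}{n+1},\qquad Y_{n+2}=-\frac{nY_n}{n+1},\qquad Z_{n+2}=\frac{2X_n-n^2Z_n}{n(n+1)} .$$
Thus
$$X_4=\tfrac43,\quad X_6=-\tfrac{16}{15},\qquad Y_3=-\tfrac{\pi^2}4,\quad Y_5=\tfrac{3\pi^2}{16},\quad Y_7=-\tfrac{5\pi^2}{32},$$
$$Z_4=-\tfrac23-\tfrac{2\pi^2}9,\qquad Z_6=\tfrac23+\tfrac{8\pi^2}{45},\qquad Z_8=-\tfrac{28}{45}-\tfrac{16\pi^2}{105}.$$
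Expand $G^2$, and integrate by parts using $S^{-n-1}\cosh\theta=-(S^{-n})'/n$. This gives
$$\int\frac{G^2}{S^2}d\theta=\tfrac83X_6+3X_4+4Z_8+4Z_6+Z_4=\frac23-\frac{38\pi^2}{315},$$
$$\int\frac{G^2\cosh\theta}{S^2}d\theta=-\tfrac{48}7Y_7-\tfrac{52}5Y_5-\tfrac{10}3Y_3=-\frac{19\pi^2}{420}.$$
So (20) equals $\frac1{3\pi^3}-\frac{209}{2520\pi}$. Adding (19),
$$a_2=\frac1{3\pi^3}-\frac{37}{840\pi},\qquad\frac{2a_2}a=\frac2{\pi^2}-\frac{37}{140}.$$
Part (d) now gives (e). ∎
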